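\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE A short proof that SLE driven by a L\'evy process\\[4pt]
is generated by a c\`adl\`ag curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guan's theorem says that the Loewner hulls driven by
$\sqrt{\kappa}B+\theta^{1/\alpha}S$, with $B$ a Brownian motion, $S$ a
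symmetric $\alpha$-stable process and $\kappa\neq4,8$, are generated by a
c\`adl\`ag curve, and that all the inverse Loewner maps are continuous up to
the boundary. We give a short proof from one moment bound at a fixed time, one
use of the strong Markov property and one length--area inequality. No path
regularity of the driving process is needed beyond its being c\`adl\`ag, and
the proof works for every L\'evy measure.\\[12pt]
\emph{AMS 2020 subject classifications: Primary 60J67, Secondary 60G51, 30C35}
\end{abstract}

\section{Introduction}

Write $\bH$ for the open upper half plane, and let $(U_t)_{t\geq0}$ be a real
c\`adl\`ag function with $U_{0-}=U_0=0$. The Loewner equation driven by $U$ is
\begin{align}\label{leq}
\partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,\qquad
z\in\overline{\bH},
\end{align}
understood in integrated form. Its solution lives up to the first time
$\zeta(z)$ at which $g_t(z)$ meets $U_t$ or $U_{t-}$. The hulls are
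$K_t=\{z\in\overline{\bH}:\zeta(z)\leq t\}$. The sets $H_t=\bH\setminus K_t$
are open and decreasing, and $g_t$ maps $H_t$ conformally onto $\bH$ (see
Section 3.1 of \cite{CR}). Put $f_t=g_t^{-1}$ and, when the limit exists,
\begin{align}\label{curve}
\gamma(t)=\lim_{y\downarrow0}f_t(U_t+iy).
\end{align}
Let $\gamma[0,t]$ be the closure of $\{\gamma(s):0\leq s\leq t\}$. We say that
$\gamma$ \emph{generates} $(K_t)$ if $H_t$ is the unbounded component of
$\bH\setminus\gamma[0,t]$ for every $t\geq0$. The choice $U=\sqrt\kappa B$,
with $B$ a standard Brownian motion, gives the SLE of Schramm \cite{S}. Its
hulls are generated by a continuous curve, by Rohde and Schramm \cite{RS} if
$\kappa\neq8$ and by Lawler, Schramm and Werner \cite{LSW} if $\kappa=8$.

Jumps of $U$ make the hulls branch. Guan and Winkel \cite{GW} studied
\begin{align}\label{as}
U_t=\sqrt\kappa B_t+\theta^{1/\alpha}S_t,\qquad \kappa,\theta\geq0,\quad
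0<\alpha<2,
\end{align}
where $S$ is an independent symmetric $\alpha$-stable process, and conjectured
that a c\`adl\`ag curve generates the hulls. Our aim is a simple proof of the
answer given by Guan \cite{G}, whose Theorem 1.1 is the case \eqref{as},
$\kappa\neq0,4,8$, of the following.

\begin{theorem}\label{main}
Let $U$ be a real L\'evy process with Gaussian part $\sqrt\kappa B$, where
$\kappa\in[0,8)\cup(8,\infty)$. The following hold almost surely.
\begin{enumerate}
\item[1)] The limit \eqref{curve} exists for all $t\geq0$, uniformly on bounded
intervals. The function $\gamma$ is c\`adl\`ag and generates $(K_t)$.
\item[2)] If $\kappa\neq4$, then for all $t\geq0$ the map $f_t$ extends
continuously to $\overline{\bH}$.
\end{enumerate}
\end{theorem}

Chen and Rohde \cite{CR} treated \eqref{as} with $\kappa=0$, using that the
hulls then have empty interior. The closest later work is by Peltola and
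Schreuder \cite{PS}. Their theorem gives a c\`adl\`ag generating curve and the
continuous extensions for every L\'evy measure $\nu$ if $\kappa>8$. For
$\kappa<8$, including $\kappa=4$, it assumes that $v^2\nu(dv)$ is upper Ahlfors
regular near the origin, which covers \eqref{as}. As far as we know,
Theorem \ref{main} has not been obtained before without that assumption.

The main obstacle is to bound $|f_t'(U_t+iy)|$ for all $t$ at once. Moment
estimates for the backward flow concern a single time. Rohde and Schramm
interpolate between dyadic times with the modulus of continuity of $B$, which a
jump process does not have. Guan replaces it by an analysis of the number and
size of the jumps in every dyadic interval. Peltola and Schreuder instead
estimate the forward flow on a grid of starting points, following
\cite{MSY,Y}. Both papers first discard all but very small jumps, distinguish
$\kappa<8$ from $\kappa>8$ in the estimates, and then restore the large jumps
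by composing conformal maps.

Our proof needs none of these steps. It has three parts.

First, the martingale of \cite{RS}, with slightly weakened exponents, becomes a
supermartingale after multiplication by $e^{-Ct}$. This holds for all $\kappa$
and for bounded jumps of any size (Proposition \ref{moment}). Perturbing that
martingale to absorb jumps is an idea of \cite{G,CR}, also used in \cite{PS}.
Here the jump term is handled by dominated convergence.

Second, stop when $|f_t'(U_t+iy)|$ first becomes large. By the strong Markov
property it then remains large for an expected time of order $y^2$. So its
supremum is controlled by its time integral, and the expectation of that
integral involves only fixed times (Proposition \ref{uniform}). This is the
device behind the maximal inequalities of L\'evy and Ottaviani, and using it
here is the main simplification.

Third, a single length--area lemma shows that $\gamma$ generates the hulls, and
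also carries the continuity of $f_t$ from rational times to all times. The plan
of starting from rational times is from \cite{G}. We approach $t$ from the
left, and use no theory of locally connected sets.

We now prepare some notation and elementary bounds. Let $\Delta(z,\rho)$ be the
open disc with centre $z$ and radius $\rho$. If $z\in\bH$ and
$\zeta(z)<\infty$, then
\begin{align}\label{hit}
\liminf_{u\uparrow\zeta(z)}|g_u(z)-U_u|=0,
\end{align}
since otherwise $\im g_u(z)$ would stay away from $0$ and the solution would
continue. For $0\leq s\leq t$ put $h_{s,t}=g_s\circ f_t$, so that
$f_t=h_{0,t}=f_s\circ h_{s,t}$. By \eqref{leq}, for $w\in\bH$,
\begin{align}\label{back}
h_{s,t}(w)=w-\int_s^t\frac{2\,du}{h_{u,t}(w)-U_u},\qquad
h_{s,t}'(w)=\exp\int_s^t\frac{2\,du}{(h_{u,t}(w)-U_u)^2}.
\end{align}
As $s$ decreases, the imaginary part of $h_{s,t}(w)$ increases, its square
grows at rate at most $4$, and the real part moves towards $U_s$. Hence, with
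$y=\im w$,
\begin{gather}
y\leq\im h_{s,t}(w)\leq\sqrt{y^2+4t},\qquad
|\re h_{s,t}(w)|\leq|\re w|\vee\sup_{u\leq t}|U_u|,\label{bounded}\\
|h_{s,t}(w)-w|\leq 2(t-s)/y,\qquad
\big|\log|h_{s,t}'(w)|\big|\leq2(t-s)/y^2.\label{short}
\end{gather}
By \eqref{short} and $f_t=f_s\circ h_{s,t}$, the function $f_t(w)$ is jointly
continuous on $[0,\infty)\times\bH$, and so is $f_t'(w)$ by Cauchy's formula.
If $f$ is conformal on $\bH$, Bieberbach's inequality on $\Delta(z,\im z)$
gives $|f''(z)|\leq4|f'(z)|/\im z$ (see Chapter 1 of \cite{P}). Integrating
along a segment, we get the distortion estimate
\begin{align}\label{koebe}
|f'(w)|\leq e^{4|z-w|/y}|f'(z)|,\qquad \im z,\ \im w\geq y>0.
\end{align}

Section 2 contains the moment bound and Section 3 the estimate uniform in time.
Section 4 gives the deterministic lemmas and the proof of Theorem \ref{main}.

\section{Derivative estimates for bounded jumps}

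In this section and the next, $U$ is a L\'evy process whose L\'evy measure
$\nu$ has bounded support, so that $\int v^2\nu(dv)<\infty$. Let
$\mu=\bE U_1$. Acting in the real direction on functions of $z=x+iy$, the
generator of $U$ is $\frac\kappa2\partial_x^2+\cJ$, where
\[
\cJ\phi(z)=\mu\,\partial_x\phi(z)
+\int\big(\phi(z+v)-\phi(z)-v\,\partial_x\phi(z)\big)\,\nu(dv).
\]
The letter $C$ denotes finite constants which may change from line to line. The
next lemma says that $\cJ$ is negligible at small scales. For truncated stable
processes, quantitative versions appear in \cite{G,CR}.

\begin{lemma}\label{jump}
Let $0<r<2$ and $\phi(z)=|z|^r$. For every $\va>0$ there is $C$ such that
\[
\cJ\phi(z)\leq(\va|z|^{-2}+C)\,\phi(z),\qquad z\in\bH.
\]
\end{lemma}

\noindent{\bf Proof}\ \ The function $\Phi(w)=(|1+w|^r-1-r\re w)/|w|^2$ is
continuous on $\bC\setminus\{0\}$. It is bounded near $0$ by Taylor's formula,
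and it tends to $0$ at infinity because $r<2$. In particular it is bounded. We
have
\[
\frac{\cJ\phi(z)}{\phi(z)}
=\frac1{|z|^2}\Big(r\mu x+\int v^2\,\Phi(v/z)\,\nu(dv)\Big).
\]
By dominated convergence the bracket tends to $0$ as $z\to0$, so it is at most
$\va$ for $|z|\leq\delta$, for some $\delta>0$. For $|z|>\delta$ the whole right
side is bounded.\qed\medskip

For $z=x+iy\in\bH$ and $0<r<2$, set
\[
D_t(z)=y\,|f_t'(U_t+z)|,\qquad p=4+\kappa,\qquad
Q(r)=r+\frac\kappa4\,r(1-r).
\]

\begin{proposition}\label{moment}
Let $0<r<2$, $q<Q(r)$ and $T>0$. There is $C$ such that
\begin{align}\label{mom}
\bE\,D_t(z)^p\leq C\,y^q|z|^r,\qquad 0\leq t\leq T,\quad x\in\R,\quad
0<y\leq1.
\end{align}
\end{proposition}

\noindent{\bf Proof}\ \ Fix $t$ and $z$. For $0\leq s\leq t$ put
\[
V_s=U_{t-}-U_{(t-s)-},\qquad Z_s=h_{t-s,t}(U_t+z)-U_{(t-s)-},\qquad
Y_s=\im Z_s.
\]
By time reversal, $(V_s)_{s\leq t}$ has the law of $(U_s)_{s\leq t}$
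(Lemma II.2 in \cite{B}). Since $U_t=U_{t-}$ almost surely, \eqref{back} gives
\[
Z_s=z+V_s-\int_0^s\frac{2\,du}{Z_u},\qquad
Y_s=y\exp\int_0^s\frac{2\,du}{|Z_u|^2}.
\]
The first equation determines $Z$, so $Z$ is adapted to the filtration of $V$.
Write $\sigma_s=Y_s^2/|Z_s|^2$, so that
$\re Z_s^{-2}=(1-2\sigma_s)|Z_s|^{-2}$. The second formula in \eqref{back} then
gives
\begin{align}\label{D}
D_t(z)=\psi_tY_t,\qquad\mbox{where}\quad
\psi_s=\exp\Big(-\int_0^s\frac{4\sigma_u}{|Z_u|^2}\,du\Big).
\end{align}

Let $M_s=\psi_s^p\,Y_s^q\,|Z_s|^r$. The function $\phi(z)=|z|^r$ is smooth on
$\bH$, and $Y_s\geq y$. By It\^o's formula (see \cite{A}),
$M_s-\int_0^sM_u\Lambda_u\,du$ is a local martingale, where
\[
\Lambda=\frac1{|Z|^2}\Big[-4p\sigma+2q-2r(1-2\sigma)
+\frac\kappa2\,r\big(r-1+(2-r)\sigma\big)\Big]+\frac{\cJ\phi(Z)}{\phi(Z)}.
\]
The four terms in the square bracket come from $\psi^p$, from $Y^q$, from the
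drift $-2/Z$ and from $\frac\kappa2\partial_x^2\phi$, in this order. Their sum
is
\[
-2\big(Q(r)-q\big)-\sigma\Big(4p-4r-\frac\kappa2\,r(2-r)\Big)
\leq-2\big(Q(r)-q\big).
\]
Lemma \ref{jump} with $\va=2(Q(r)-q)$ shows that $\Lambda\leq C$, with $C$
independent of $t$ and $z$. Hence $e^{-Cs}M_s$ is a positive local
supermartingale, and Fatou's lemma gives
$\bE M_t\leq e^{CT}M_0=e^{CT}y^q|z|^r$.

Finally, $q+r<4+\kappa/16\leq p$. Also $Y_t\leq|Z_t|$, and
$Y_t\leq\sqrt{1+4T}$ by \eqref{bounded}. So \eqref{D} gives
$D_t(z)^p\leq C\psi_t^pY_t^{q+r}\leq CM_t$, and \eqref{mom} follows.\qed\medskip

The values $\kappa=8$ and $\kappa=4$ enter only through the identities
\begin{align}\label{exponents}
Q(r)+r-2=(r-1)\Big(2-\frac{\kappa r}4\Big),\qquad
Q(r)-1=(r-1)\Big(1-\frac{\kappa r}4\Big).
\end{align}
If $\kappa\neq8$, the first expression is positive for $r$ close to $1$ on the
appropriate side. If $\kappa\neq4$, the same is true of the second.

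\section{Path increments and an estimate uniform in time}

All we need to know about the increments of $U$ is the following. Choose $A>0$
such that $\bE U_s^2\leq A^2s/2$ for $0\leq s\leq1$. By Chebyshev's inequality,
\begin{align}\label{cheb}
\bP\{|U_s|\leq Ay\}\geq1/2,\qquad 0\leq s\leq y^2\leq1.
\end{align}
We combine this with a standard deterministic bound (cf.\ Section 3 of
\cite{JL}).

\begin{lemma}\label{persist}
If $0\leq s\leq t\leq s+y^2$, then
$D_t(iy)\geq e^{-10-4|U_t-U_s|/y}\,D_s(iy)$.
\end{lemma}

\noindent{\bf Proof}\ \ Let $w=U_t+iy$. Then
$f_t'(w)=f_s'(h_{s,t}(w))\,h_{s,t}'(w)$. By \eqref{short},
$|h_{s,t}'(w)|\geq e^{-2}$, and $h_{s,t}(w)$ is within $2y+|U_t-U_s|$ of
$U_s+iy$. Since $\im h_{s,t}(w)\geq y$, it remains to apply \eqref{koebe} to
$f_s$.\qed

\begin{proposition}\label{uniform}
Let $\kappa\neq8$. There is $\va>0$ such that, almost surely, for every $T>0$,
\begin{align}\label{tip}
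\sup_{0\leq t\leq T}\ \sup_{0<y\leq1}\ y^{1-\va}\,|f_t'(U_t+iy)|<\infty.
\end{align}
\end{proposition}

\noindent{\bf Proof}\ \ By \eqref{exponents} we can choose $r\in(0,2)$,
$q<Q(r)$ and $\va>0$ with $q+r=2+2p\va$. Fix an integer $T$ and $y\in(0,1]$.
The process $D_t(iy)$ is c\`adl\`ag and adapted to the usual augmented
filtration of $U$. So
\[
\tau=\inf\{t\geq0:D_t(iy)>y^\va\}
\]
is a stopping time, and $D_\tau(iy)\geq y^\va$ when $\tau<\infty$. Put
$c=e^{-10-4A}$. By Lemma \ref{persist}, then by the strong Markov property and
\eqref{cheb},
\begin{align*}
\bE\int_0^{T+1}D_t(iy)^p\,dt
&\geq(cy^\va)^p\int_0^{y^2}
\bP\{\tau\leq T,\ |U_{\tau+s}-U_\tau|\leq Ay\}\,ds\\
&\geq\tfrac12\,c^p\,y^{2+p\va}\,\bP\{\tau\leq T\}.
\end{align*}
By Fubini's theorem and Proposition \ref{moment}, the left side is at most
$Cy^{2+2p\va}$, with $C$ independent of $y$. Therefore
\[
\bP\Big\{\sup_{t\leq T}D_t(iy)>y^\va\Big\}\leq Cy^{p\va}.
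\]
By the Borel--Cantelli lemma, almost surely
$\sup_{t\leq T}D_t(i2^{-n})\leq2^{-n\va}$ for all large $n$. For each of the
remaining $n\geq0$ this supremum is finite by \eqref{short}. Estimate
\eqref{koebe} passes from $y=2^{-n}$ to $2^{-n-1}\leq y\leq2^{-n}$ at the cost
of a constant factor, and \eqref{tip} follows.\qed

\section{C\`adl\`ag curves}

The first three lemmas of this section are deterministic. In them, $U$ is a
c\`adl\`ag function such that
\begin{align}\label{hyp}
\mbox{the limit \eqref{curve} exists uniformly on bounded intervals of time.}
\end{align}
For each $y>0$ the function $t\mapsto f_t(U_t+iy)$ is c\`adl\`ag, by the joint
continuity of $f_t(w)$. Hence the locally uniform limit $\gamma$ is c\`adl\`ag.

We begin with a variant of Lindel\"of's theorem, proved by Wolff's length--area
method (see Chapter 2 of \cite{P}).

\begin{lemma}\label{wolff}
Assume \eqref{hyp} and let $t>0$. Let $E$ be a connected set which meets $H_t$
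and is contained in $H_u$ for every $u<t$. If
\begin{align}\label{near}
\liminf_{u\uparrow t}\dist\big(U_u,g_u(E)\big)=0,
\end{align}
then $\gamma(t-)\in\overline E$.
\end{lemma}

\noindent{\bf Proof}\ \ Let $\Gamma_u(\rho)$ be the image under $f_u$ of the
semicircle $\bH\cap\partial\Delta(U_u,\rho)$, and let $\ell_u(\rho)$ be its
length. By the Cauchy--Schwarz inequality and \eqref{bounded}, there is $C$
such that for all $u\leq t$
\begin{align}\label{area}
\int_0^1\ell_u(\rho)^2\,\frac{d\rho}\rho
\leq\pi\,\mathrm{area}\,f_u\big(\bH\cap\Delta(U_u,1)\big)\leq C.
\end{align}
Fix $z_1\in E\cap H_t$ and $0<a<b<1\wedge\im g_t(z_1)$. For every $u<t$ we have
$|g_u(z_1)-U_u|\geq\im g_t(z_1)>b$. By \eqref{near}, there are times $u<t$
arbitrarily close to $t$ at which $g_u(E)$ also meets $\Delta(U_u,a)$. For such
$u$, since $g_u(E)$ is connected, $E$ meets $\Gamma_u(\rho)$ for every
$\rho\in(a,b)$. By \eqref{area}, one of these arcs satisfies
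$\ell_u(\rho)^2\leq C/\log(b/a)$. It contains $f_u(U_u+i\rho)$, so
\[
\dist(\gamma(u),E)\leq\Big(\frac C{\log(b/a)}\Big)^{1/2}
+\sup_{s\leq t,\ 0<y<b}|f_s(U_s+iy)-\gamma(s)|.
\]
Let $u\uparrow t$ along these times, then $a\downarrow0$, and then
$b\downarrow0$.\qed\medskip

The choice of a segment in the next proof comes from Theorem 4.1 of \cite{RS}
and is also made in \cite{G}. See \cite{PS2} for general criteria for a Loewner
chain to have a generating function.

\begin{lemma}\label{generate}
Assume \eqref{hyp}. Then $\gamma$ generates $(K_t)$, and
\begin{align}\label{new}
H_s\cap\partial H_t\subseteq\overline{\{\gamma(u):s\leq u<t\}},\qquad
0\leq s<t.
\end{align}
\end{lemma}

\noindent{\bf Proof}\ \ Let $z\in H_s\cap\partial H_t$, and let $\rho>0$ be so
small that $\Delta(z,\rho)\subseteq H_s$. Pick
$z_1\in\Delta(z,\rho)\cap H_t$. Let $z_2$ be the first point outside $H_t$ on
the segment from $z_1$ to $z$, and put $t'=\zeta(z_2)\in(s,t]$. The segment
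$E=[z_1,z_2]$ meets $H_{t'}$ and lies in $H_u$ for all $u<t'$. By \eqref{hit}
it satisfies \eqref{near} at time $t'$. Lemma \ref{wolff} gives
$\gamma(t'-)\in E\subseteq\Delta(z,\rho)$. Since $\rho$ can be arbitrarily
small, \eqref{new} follows.

Next, $\gamma(u)\notin H_u$ for every $u$. Otherwise the continuity of $g_u$
would give $g_u(\gamma(u))=U_u$, which is not in $\bH$. So the open set $H_t$
is disjoint from the compact set $\gamma[0,t]$. By \eqref{new} with $s=0$, the
set $H_t$ is relatively closed in $\bH\setminus\gamma[0,t]$ (for $t=0$ this is
trivial). It is also connected and unbounded, so it is the unbounded
component.\qed

\begin{lemma}\label{alltimes}
Assume \eqref{hyp}, and suppose that $f_s$ extends continuously to
$\overline{\bH}$ for every rational $s\geq0$. Then $f_t$ extends continuously
to $\overline{\bH}$ for every $t\geq0$.
\end{lemma}

\noindent{\bf Proof}\ \ Let $t>0$. It suffices to show that $f_t$ has a limit
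at each $x\in\R$.

Case 1. $x\neq U_{t-}$. Put $d=|x-U_{t-}|/4$. Choose a rational $s\in[0,t)$
with $t-s<d^2/2$ and $|U_u-U_{t-}|<d$ for $s\leq u<t$. Let
$w\in\bH\cap\Delta(x,d)$, and let $u$ decrease from $t$ to $s$. While
$h_{u,t}(w)$ is within $d$ of $w$, it is at distance at least $d$ from $U_u$
and moves with speed at most $2/d$. As $2(t-s)/d<d$, it stays within $d$ of $w$
throughout. By \eqref{back}, $|h_{s,t}'|\leq e$ on $\bH\cap\Delta(x,d)$. Thus
$h_{s,t}$ has a limit at $x$, and so does $f_t=f_s\circ h_{s,t}$.

Case 2. $x=U_{t-}$. By \eqref{bounded}, $f_t$ is bounded near $x$. So it is
enough to show that if $w_n\to x$ in $\bH$ and $z_n=f_t(w_n)\to z$, then
$z=\gamma(t-)$. Suppose instead that $\delta=|z-\gamma(t-)|/3>0$. Choose a
rational $s\in[0,t)$ with $|\gamma(u)-\gamma(t-)|<\delta$ for $s\leq u<t$. The
points $g_s(z_n)=h_{s,t}(w_n)$ are bounded by \eqref{bounded}. Passing to a
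subsequence, we may assume that they converge to some
$\xi\in\overline{\bH}$. Since $f_s$ is continuous on $\overline{\bH}$, we have
$f_s(\xi)=z$, and for small $\rho>0$
\[
E:=f_s\big(\bH\cap\Delta(\xi,\rho)\big)\subseteq H_s\cap\Delta(z,\delta).
\]
The set $E$ is connected and contains $z_n\in H_t$ for all large $n$. By
\eqref{new} it does not meet $\partial H_t$. Hence $E\subseteq H_t$. Moreover,
$|g_u(z_n)-U_u|\to|w_n-x|$ as $u\uparrow t$, and $|w_n-x|\to0$, so \eqref{near}
holds. Lemma \ref{wolff} gives $\gamma(t-)\in\overline E$, which contradicts
$|z-\gamma(t-)|=3\delta$.\qed\medskip

Continuity at a fixed time follows from Proposition \ref{moment} by the usual
argument of \cite{RS}, as in \cite{G,PS}.

\begin{lemma}\label{fixed}
Let $U$ be a L\'evy process with bounded jumps and $\kappa\neq4$. For each
fixed $t\geq0$, almost surely $f_t$ extends continuously to $\overline{\bH}$.
\end{lemma}

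\noindent{\bf Proof}\ \ By \eqref{exponents} we can choose $r\in(0,2)$ and
$\va>0$ with $q:=1+2p\va<Q(r)$. Fix an integer $N\geq1$. By Markov's inequality
and \eqref{mom},
\[
\bP\Big\{\max_{k\in\mathbb Z,\ |k|\leq N2^n}D_t\big((k+i)2^{-n}\big)
>2^{-n\va}\Big\}\leq C\,2^n\,2^{np\va}\,2^{-nq}=C\,2^{-np\va}.
\]
By the Borel--Cantelli lemma and \eqref{koebe}, almost surely
$y^{1-\va}|f_t'(U_t+x+iy)|$ is bounded on $|x|\leq N$, $0<y\leq1$. Integrating
in $y$, we see that $f_t(U_t+x+iy)$ converges as $y\downarrow0$, uniformly in
$|x|\leq N$. As $N$ is arbitrary, this gives the extension.\qed

\begin{remark}
For $\kappa=8$ the first expression in \eqref{exponents} equals $-2(r-1)^2$,
and for $\kappa=4$ the second equals $-(r-1)^2$. So this method does not give
Theorem \ref{main} for $\kappa=8$, nor its part 2) for $\kappa=4$.
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}}\ \ Suppose first that $U$ has
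bounded jumps. Integrating \eqref{tip} in $y$ shows that \eqref{hyp} holds
almost surely. Hence $\gamma$ is c\`adl\`ag, and it generates $(K_t)$ by
Lemma \ref{generate}. If $\kappa\neq4$, then by Lemma \ref{fixed}, almost
surely $f_s$ extends continuously for all rational $s\geq0$, and
Lemma \ref{alltimes} gives part 2).

In general, let $U^m$ be obtained from $U$ by deleting the jumps of modulus
greater than $m\in\mathbb N$. This is a L\'evy process with bounded jumps and
the same $\kappa$. So, almost surely, the conclusions hold for all the $U^m$.
On any bounded interval $U=U^m$ for all large $m$, and the conclusions for
$t<T$ depend only on the driving function on $[0,T]$. They therefore hold for
$U$.\qed

\end{document}
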